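# Robust expansivity in the $C^r$ topology: multiplicities of tangencies and the failure of Mañé's characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for $C^r$-robust $N$-expansivity in every dimension. On surfaces it is sharp, and it corrects a theorem of Artigue. We also characterize robust cw-expansivity among Axiom A diffeomorphisms without cycles. Finally, in every dimension $n\ge4$ we construct $C^2$-robustly expansive diffeomorphisms that are not quasi-Anosov. This answers a question of Artigue.

## 1. Introduction

Let $M$ be a closed connected $n$-manifold. For a diffeomorphism $g$ put
$$\Gamma_\delta(x,g)=\{y: d(g^kx,g^ky)\le\delta\text{ for all }k\in\mathbb Z\}.$$
We call $g$ *$N$-expansive* if, for some $\delta>0$, all these sets have at most $N$ points. *Expansive* means $1$-expansive. We call $g$ *cw-expansive* if, for some $\delta>0$, none of these sets contains a nontrivial continuum. Such a property holds *$C^r$-robustly* if it holds on a $C^r$-neighbourhood, and *uniformly* so if one $\delta$ serves for the whole neighbourhood.

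Let $\mathcal A^r$ be the set of $C^r$ Axiom A diffeomorphisms without cycles. An *$r$-tangency* at $x$ is a pair of regular curves through $x$, one in $W^s(x)$ and one in $W^u(x)$, with the same $r$-jet. A *tangency* is a $1$-tangency. The quasi-Anosov diffeomorphisms are the elements of $\mathcal A^1$ without tangencies [M].

### Previous results

Mañé [M] proved that $f$ is $C^1$-robustly expansive if and only if it is quasi-Anosov. Sakai [S] proved the same for cw-expansivity.

For $r\ge2$, the best results I know are those of Artigue [A], which concern surfaces. He calls $f\in\mathcal A^r$ *$Q^r$-Anosov* if it has no $r$-tangency.

- His main theorem [A, Theorem 3.7 and Corollary 3.8] states that $Q^r$-Anosov surface diffeomorphisms are uniformly $C^r$-robustly $r$-expansive.
- He shows that $C^r$-robustly cw-expansive surface diffeomorphisms in $\mathcal A^r$ are $Q^r$-Anosov.
- He constructs $C^r$-robustly $r$-expansive examples that are not $(r-1)$-expansive.

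He leaves open whether $C^r$-robustly expansive diffeomorphisms are quasi-Anosov when $r\ge2$. The later papers [Lee] and [ACC] treat $C^1$-generic diffeomorphisms.

### New results

For a $C^r$ germ $F:(\mathbb R^d,0)\to(\mathbb R^e,0)$ define
$$\mu_r(F)=\dim\ \mathbb R[t_1,\dots,t_d]\big/\big(\mathfrak m^{r+1}+(j^rF_1,\dots,j^rF_e)\big),\qquad \mathfrak m=(t_1,\dots,t_d).$$
Given $f\in\mathcal A^r$ and $x\in M$, parametrize the germs of $W^u(x)$ and $W^s(x)$ in a chart by $\phi^u$ and $\phi^s$. Set
$$F_x(\eta,\xi)=\phi^u(\eta)-\phi^s(\xi),\qquad \mu_r(x)=\mu_r(F_x).$$
This truncated intersection multiplicity is independent of the choices and constant along orbits. It equals $1$ exactly when there is no tangency at $x$. For two curves in a surface, $\mu_r(x)\le r$ means that there is no $r$-tangency at $x$.

A *chain* is a list $x^1,\dots,x^l$ of wandering points such that $\omega(x^i)$ and $\alpha(x^{i+1})$ lie in the same basic set for each $i<l$. Chains have bounded length because there are no cycles. Define
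$$\mu_r(f)=\max_{\text{chains}}\ \mu_r(x^1)\cdots\mu_r(x^l),$$
where the empty chain contributes $1$.

**Theorem A.** *Let $f\in\mathcal A^r$, in any dimension, and let $1\le N\le r<\infty$. If $\mu_r(f)\le N$, then $f$ is uniformly $C^r$-robustly $N$-expansive. On surfaces the converse holds.*

On a surface without chains of length two, the case $N=r$ is Artigue's theorem. This covers all his examples. When longer chains exist, the product cannot be replaced by its largest factor: §3.3 gives a counterexample to [A, Corollary 3.8] as stated.

**Theorem B.** *Let $f\in\mathcal A^r$, in any dimension.*

1. *For $1\le r<\infty$ the following are equivalent:*
   - *(a) $f$ is $C^r$-robustly cw-expansive;*
   - *(b) no diffeomorphism $C^r$-close to $f$ has an $r$-tangency;*
   - *(c) there is $\delta>0$ such that $\Gamma_\delta(x,g)$ is finite for all $x$ and all $g$ $C^r$-close to $f$.*
2. *If $r<\infty$ and $f$ has no chain of length two, these conditions are equivalent to uniform $C^r$-robust $N$-expansivity, with $N$ depending only on $n$ and $r$.*
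3. *If $r=\infty$, with no restriction on chains, $f$ is $C^\infty$-robustly cw-expansive if and only if it is uniformly $C^\infty$-robustly $N$-expansive for some $N$.*

**Theorem C.** *For all integers $n\ge4$ and $r\ge2$ there is $f\in\mathcal A^\infty$ on a closed $n$-manifold that is $C^r$-robustly expansive but not $C^{r-1}$-robustly cw-expansive. In particular, $f$ is not quasi-Anosov.*

*In dimensions $n\le3$, every $C^r$-robustly expansive $f\in\mathcal A^r$ is quasi-Anosov.*

Thus Mañé's characterization fails for every $r\ge2$, and within $\mathcal A^r$ it first fails in dimension four. We do not decide whether $C^r$-robust cw-expansivity implies Axiom A.

## 2. Orbits that stay close

We use standard hyperbolic theory [Sh]. The set $\mathcal A^r$ is open and consists of the diffeomorphisms with hyperbolic chain recurrent set. For $f\in\mathcal A^r$, that set is $\Omega=\Omega(f)$ and is isolated. A vector at $x$ has bounded forward orbit exactly when it lies in $T_xW^s(x)$.

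Fix $f\in\mathcal A^r$. Points outside $\Omega$ are not chain recurrent, which gives:

**(W)** Each $x\notin\Omega$ lies in a ball $B$ that no orbit of any $g$ sufficiently $C^0$-close to $f$ visits twice.

Hence the number of times such an orbit lies outside a given neighbourhood of $\Omega$ is bounded. Also, if a diffeomorphism $H$ is supported in $B$, passing from $g$ to $H\circ g$ keeps the stable discs in $B$ and replaces the unstable discs in $B$ by their images under $H$.

A *common arc* is an arc lying in both a stable and an unstable manifold. Its short subarcs have uniformly small iterates, so a common arc rules out cw-expansivity.

The next lemma is Shilnikov's boundary value problem. Take an adapted metric, extend $E^s\oplus E^u$ continuously near $\Omega$, and write $|v|=\max(|v^s|,|v^u|)$.

**Lemma 1.** *There are $\rho,\varepsilon>0$, $\lambda<1$ and a neighbourhood $U$ of $\Omega$ with the following property. Let $g$ be $C^1$-close to $f$, and let $(x_k)_{k_0\le k\le k_1}$ be an $\varepsilon$-pseudo-orbit in $U$. For $\xi\in E^s(x_{k_0})$ and $\eta\in E^u(x_{k_1})$ of norm less than $\rho$, there is a unique $g$-orbit $(\exp_{x_k}v_k)$ with*
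$$|v_k|\le\rho,\qquad v^s_{k_0}=\xi,\qquad v^u_{k_1}=\eta.$$
*Infinite endpoints are allowed, and no condition is imposed at them. Moreover:*

1. *For $g$ in a $C^R$-compact set, the maps $v_k(\xi,\eta)$ have bounded, equicontinuous derivatives up to order $R$, uniformly in $g$, $k$ and the pseudo-orbit.*
2. *Two solutions with the same $\xi$ differ at time $k_0$ by at most $2\rho\lambda^{k_1-k_0}$.*
3. *If $k_1=\infty$, then $\xi\mapsto\exp_{x_{k_0}}v_{k_0}(\xi)$ parametrizes a stable disc of $g$.*

*The time-reversed statements also hold.*

*Proof.* In exponential charts write $g$ as $A_k+R_k$. Here $A_k$ is linear and block diagonal, with $\|A_k^s\|,\|(A_k^u)^{-1}\|\le\lambda_0<1$, and both $\operatorname{Lip}R_k$ and $|R_k(0)|/\rho$ are as small as we wish. The orbit equations read
$$v^s_{k+1}=A^s_kv^s_k+R^s_k(v_k),\qquad v^u_k=(A^u_k)^{-1}\big(v^u_{k+1}-R^u_k(v_k)\big).$$
With the boundary data, they form a fixed point equation for a uniform contraction of the closed $\rho$-ball of $\ell^\infty$. Its derivatives up to order $R$ have uniform bounds and moduli of continuity, so the implicit function theorem gives (1). For fixed $\lambda\in(\lambda_0,1)$ it also contracts the norm $\sup_k\lambda^{k-k_1}|v_k|$, which gives (2). Item (3) is Perron's construction of the stable manifold. ∎

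**Lemma 2.** *Let $g_j\to f$ in $C^r$, where $1\le r\le\infty$. Let $Z_j$ be sets with at least two points such that $\sup_k\operatorname{diam}g_j^kZ_j\to0$. After passing to a subsequence, there are a nonempty chain $x^1,\dots,x^l$, an integer $m$, and maps*
$$G_j\longrightarrow F_{f^mx^1}\times\dots\times F_{f^mx^l}\quad\text{in }C^r\text{ near }0,$$
*such that $Z_j$ injects into $G_j^{-1}(0)$ with image tending to $0$.*

*Proof.* Let $(x_{j,k})_k$ be the $g_j$-orbit of a point of $Z_j$. Consider, along subsequences, families of times $k^1_j<\dots<k^l_j$ whose gaps tend to infinity and for which $x_{j,k^i_j}\to x^i\notin\Omega$. The orbit of each $x^i$ leaves a fixed compact isolating neighbourhood of $\Omega$, so (W) bounds $l$. Choose a family with $l$ maximal, and write $k^i=k^i_j$.

Fix a small compact neighbourhood $U'\subset U$ of $\Omega$. By maximality there is $m$ such that, for large $j$, we have $x_{j,k}\in U'$ whenever $|k-k^i|\ge m$ for all $i$. Uniqueness in Lemma 1 excludes $l=0$. An orbit segment in $U'$ stays near one basic set, so $x^1,\dots,x^l$ is a chain.

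Apply Lemma 1 on the *passages*
$$(-\infty,k^1-m],\qquad [k^i+m,\,k^{i+1}-m]\quad(1\le i<l),\qquad [k^l+m,\infty).$$
The data are $t=(\eta_i,\xi_i)_{i\le l}$, where $\eta_i$ is the unstable component at time $k^i-m$ and $\xi_i$ is the stable component at time $k^i+m$. We express them in continuous local frames. Let $y_k(t)$ be the resulting points. In a chart at $f^mx^i$ put
$$G^i_j(t)=g_j^{2m}\big(y_{k^i-m}(t)\big)-y_{k^i+m}(t),\qquad G_j=(G^1_j,\dots,G^l_j).$$
By uniqueness, the points of $Z_j$ give distinct zeros of $G_j$, and these tend to $0$.

The passage lengths tend to infinity. By uniqueness on half-lines, $y_{k^i+m}(t)$ therefore converges to the point with parameter $\xi_i$ on the local stable manifold of $f^mx^i$. Likewise $y_{k^i-m}(t)$ converges to the point with parameter $\eta_i$ on the local unstable manifold of $f^{-m}x^i$. This gives pointwise convergence of $G_j$. Lemma 1(1) and the Arzelà–Ascoli theorem give $C^r$ convergence. ∎

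## 3. Proof of Theorem A

### 3.1. Sufficiency

**Lemma 3.** *Suppose $G_j\to F$ in $C^r$ near $0\in\mathbb R^d$, and $G_j$ has $N+1$ distinct zeros tending to $0$, where $N\le r$. Then $\mu_r(F)\ge N+1$.*

*Proof.* Let $\mathcal P$ be the space of polynomials of degree at most $N$. Those vanishing at the given zeros $z_0,\dots,z_N$ of $G_j$ form a subspace $I_j$ of codimension $N+1$. Passing to a subsequence, $I_j\to I$ in the Grassmannian.

We use Kergin interpolation in Micchelli's form [Mi]. For a $C^N$ function $h$, the polynomial
$$\mathcal K_jh(t)=\sum_{k=0}^N\int_{\Delta_k}D^kh\Big(\sum_{i=0}^k s_iz_i\Big)(t-z_0,\dots,t-z_{k-1})\,ds$$
agrees with $h$ at $z_0,\dots,z_N$. Here $\Delta_k$ is the standard simplex, with volume $1/k!$.

For any polynomial $Q$ and any component index $i$, we thus have $\mathcal K_j(QG_{j,i})\in I_j$. By the formula, these polynomials converge to the Taylor polynomial $j^N(QF_i)$. So $I$ contains the ideal generated by $j^NF$ in $\mathcal P\cong\mathbb R[t]/\mathfrak m^{N+1}$. Hence $\mu_r(F)\ge\mu_N(F)\ge N+1$. ∎

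Suppose $f$ is not uniformly $C^r$-robustly $N$-expansive. Then Lemma 2 applies with $|Z_j|=N+1$. The algebra defining $\mu_r$ of a product map is a quotient of the tensor product of the algebras of its factors. Lemma 3 therefore gives
$$N+1\le\prod_i\mu_r(x^i)\le\mu_r(f).$$

### 3.2. Necessity on surfaces

Let $f$ be uniformly $C^r$-robustly $N$-expansive on a surface. The basin of a sink or source would contain a common arc. So all stable and unstable manifolds are curves.

Fix a chain, put $m_i=\mu_r(x^i)\le r+1$, and let $\varepsilon>0$. Choose small disjoint closed balls $B_i$ about the $x^i$ whose union misses $\Omega$ and meets the orbit of $x^i$ only at $x^i$. Choose short stable and unstable arcs $\gamma^s_i,\gamma^u_i$ through $x^i$. We require their forward, respectively backward, iterates to have diameter less than $\varepsilon$ and never to return to $\bigcup B_i$.

In suitable coordinates $\gamma^s_i$ is an axis and $\gamma_i^u$ is the graph of a function with vanishing $(m_i-1)$-jet. Make three $C^r$-small changes to this function near $0$. First replace it by its Taylor polynomial $t^{m_i}c(t)$. Then make $c(0)\ne0$. Finally split $t^{m_i}$ into distinct real linear factors.

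This yields $g=H\circ f$, arbitrarily $C^r$-close to $f$, with $H$ supported in $\bigcup B_i$, such that $H\gamma^u_i$ and $\gamma^s_i$ have $m_i$ transverse intersection points. Their $g$-orbits together with $\Omega$ form a compact hyperbolic set.

Select one of these points for each $i$. Follow its orbit during $[-T,T]$, using the whole past for $i=1$ and the whole future for $i=l$. Join consecutive pieces by orbit segments in the intervening transitive basic sets, chosen independently of the selection. For large $T$ this gives $\prod m_i$ arbitrarily fine pseudo-orbits. Shadowing gives $\prod m_i$ distinct points whose $g$-orbits stay within $3\varepsilon$ of each other. Since $\varepsilon$ is arbitrary, $\prod m_i\le N$. ∎

### 3.3. The product is needed

Take a gradient-like diffeomorphism of $S^2$ with two sources, one saddle $p$ and one sink. Section 5.1, with $n=2$, gives a derived-from-Anosov map of $\mathbb T^2$ whose source is locally a homothety. Arrange that the sources and the sink on $S^2$ are locally homotheties of the same and the inverse ratio, respectively.

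Delete the sink and identify its punctured basin, by inversion, with the punctured basin of the source in $\mathbb T^2$. Treat both sources of $S^2$ in the same way, using the inverse torus map. We obtain $f\in\mathcal A^\infty$ on a surface of genus three. The three punctured basins carry smooth stable or unstable foliations.

The orbit space of each punctured basin is a torus. We may change each identification by a diffeomorphism of that torus isotopic to the identity. Do so to create a quadratic tangency of $W^s(p)$ with an unstable foliation, and one of $W^u(p)$ with the stable foliation. Both persist under small changes.

Now perturb the identifications generically, first at the sources and then at the sink. A $3$-tangency imposes three independent conditions on the $3$-jet of an identification, at a point ranging over a manifold of dimension at most two. By Thom's jet transversality theorem, none occurs.

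Thus $f$ is $Q^3$-Anosov, but $\mu_3(f)\ge2\cdot2$. By §3.2 it is not uniformly $C^3$-robustly $3$-expansive. The argument in [A] uses a uniform bound on transition times, which fails for orbits passing close to $p$. The idea that successive tangencies compound appears, in the homoclinic setting, in [GST].

## 4. Proof of Theorem B

We first show that many zeros force an approximate curve of zeros. We then turn such a curve into a common arc.

**Lemma 4.** *Given $d,e,R\ge1$, there are $N$ and $C$ with the following property. Let $Z\subset\mathbb R^d$ be a finite set with $|Z|>N$ and diameter $\Delta$. Let $G$ be an $\mathbb R^e$-valued $C^R$ map, defined near the closed $\Delta$-neighbourhood of $Z$, that vanishes on $Z$. Suppose $\kappa>0$ and*
$$\|D^RG(y)-D^RG(z)\|\le\kappa\qquad(z\in Z,\ |y-z|\le\Delta).$$
*Then there are $a\in(0,\Delta]$ and a smooth curve germ $t(s)$, with $\operatorname{dist}(t(0),Z)\le\Delta$, such that*
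$$|t'(0)|\ge a/C,\qquad |t^{(k)}(0)|\le Ca\ \ (1\le k\le R),\qquad |(G\circ t)^{(k)}(0)|\le C\kappa a^R\ \ (0\le k\le R).$$

*Proof.* We use two facts about semialgebraic sets defined by boundedly many polynomials of bounded degree in a fixed number of variables. First, they have at most $K$ components, for a constant $K$. Second, by the Yomdin–Gromov lemma [B], a compact such set in the unit cube is the union of the images of boundedly many $C^R$ maps from open unit cubes of bounded dimension, with partial derivatives of orders $1,\dots,R$ bounded by $1$.

A set of diameter $D$ in $\mathbb R^d$ is covered by boundedly many sets of diameter at most $D/4$. So for large $N$ there are sets $Z=Z_0\supset\dots\supset Z_K$, each with at least two points, whose diameters decrease at each step by a factor of at least four. Take $z\in Z_K$, and take $z_i\in Z_i$ with $|z_i-z|\ge\frac12\operatorname{diam}Z_i$. Then $0<|z_{i+1}-z|\le\frac12|z_i-z|$.

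Let $P$ be the degree $R$ Taylor polynomial of $y\mapsto G(z+y)$. The set $\{y:|P(y)|\le\kappa|y|^R\}$ contains the $K+1$ points $z_i-z$, so two of them lie in one component. Hence, for some $a\in(0,\Delta]$, the norm takes every value in $[a/2,a]$ on this set. Therefore $|v|$ takes every value in $[1/2,1]$ on
$$\{(v,w):|v|\le1,\ |w|\le1,\ P(av)=\kappa a^Rw\}.$$
On one Yomdin–Gromov chart, the oscillation of $|v|$ is bounded below. Restricting that chart to a suitable coordinate line gives a germ $(v(s),w(s))$ with bounded derivatives and with $|v'(0)|$ bounded below.

Let $t(s)$ be the degree $R$ Taylor polynomial of $z+av(s)$. The derivatives of $P(av(s))=\kappa a^Rw(s)$ are $O(\kappa a^R)$. The $k$-th derivative of $G(z+y)-P(y)$ is $O(\kappa a^{R-k})$ for $|y|\le a$. The chain rule finishes the proof. ∎

**Lemma 5.** *Let $g_j\to f$ in $C^r$, with $r<\infty$, and let $0<a_j\le1$. Let $\gamma^u_j$ and $\gamma^s_j$ be $C^r$ curve germs in unstable and stable manifolds of $g_j$, with base points tending to $x\notin\Omega$. Suppose that, in a chart and at $s=0$,*
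$$|(\gamma^u_j)'|\asymp a_j,\qquad(\gamma^u_j)^{(k)}=O(a_j)\ \ (1\le k\le r),\qquad j^r(\gamma^s_j-\gamma^u_j)=o(a_j^r).$$
*Then $f$ is a $C^r$ limit of diffeomorphisms with a regular common arc. These are $C^\infty$ if the data are.*

*Proof.* Choose a coordinate function $\pi$ with $|(\pi\gamma_j^u)'(0)|\asymp a_j$, and define the germ
$$h_j=(\gamma^s_j-\gamma^u_j)\circ(\pi\gamma^u_j)^{-1}\circ\pi .$$
The $k$-th derivative of $(\pi\gamma_j^u)^{-1}$ at its base point is $O(a_j^{-k})$. So the $r$-jet of $h_j$ at $\gamma_j^u(0)$ tends to zero.

Multiply the Taylor polynomial of $h_j$ by a fixed cutoff, and the Taylor remainder by a cutoff at a sufficiently small scale. This extends $h_j$ to a $C^r$-small map supported in the ball given by (W). Then $H_j=\mathrm{id}+h_j$ sends the germ $\gamma^u_j$ to $\gamma^s_j$, so $H_j\circ g_j$ has a common arc. ∎

The two lemmas combine as follows.

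**(∗)** Let $g_j\to f$ in $C^r$. Suppose $\phi^u_j,\phi^s_j$ parametrize unstable and stable discs of $g_j$ and converge in $C^r$ to embeddings sending $0$ to $x\notin\Omega$. If $\phi_j^u(\eta)-\phi_j^s(\xi)$ has more than $N(n,r)$ zeros tending to $0$, then $f$ is a $C^r$ limit of diffeomorphisms with a regular common arc.

To see this, apply Lemma 4 with $d\le2n$, $e=n$, $R=r$ and $\kappa_j\to0$. It gives curves $(\eta_j(s),\xi_j(s))$. At least one of $\phi^u_j\circ\eta_j$ and $\phi^s_j\circ\xi_j$ has speed comparable to $a_j$. Their $r$-jets differ by $o(a_j^r)$, so both do. Lemma 5 now applies.

### Parts 1 and 2

Lemma 5, with $g_j=f$ and $a_j=1$, perturbs any $r$-tangency into a common arc. Applying this throughout a neighbourhood gives (a)⇒(b). Clearly (c)⇒(a).

Assume (b). For $g$ near $f$, every orbit lies in $U$ at all large positive and negative times. By Lemma 1 there is a uniform $\delta$ such that $\Gamma_\delta(x,g)$ lies in a compact stable disc and in a compact unstable disc. Suppose this set is infinite, and let $y$ be an accumulation point. Then the zeros of $F_y$, defined for $g$, accumulate at $0$. In particular $y\notin\Omega(g)$. Applying (∗) to the constant sequence $g$ contradicts (b). This proves part 1.

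If there are no chains of length two, then $l=1$ in Lemma 2, and $G_j$ has exactly the form required in (∗). This proves part 2.

### Part 3

One implication is trivial. For the other, fix a finite $r\geq1$ such that every smooth diffeomorphism $C^r$-close to $f$ is cw-expansive. Suppose that no $N$ works. Then Lemma 2 applies with $g_j\to f$ in $C^\infty$ and $|Z_j|\to\infty$. We use the notation of its proof.

**Constants.** The derivatives of $g_j^{\pm k}$ up to order $r+1$ grow at most exponentially in $k$. So there is $L$ such that $g_j^{\pm k}$ acts with Lipschitz constant $O(e^{Lk})$ on $r$-jets of curves whose derivatives are bounded by $1$. Define $\nu>0$ by $e^{-\nu}=\lambda^{1/(r+1)}$. Choose integers with
$$K_0=1,\qquad K_{h+1}\ge3K_h+\frac{2LK_h+r+1}{\nu}\quad(0\le h\le l),\qquad R\ge2LK_l+r+1.$$

**A curve of pseudo-orbits.** Lemma 4, with this $R$ and $\kappa=1$, gives $a=a_j\to0$ and a curve $t(s)$. Put $\gamma_k(s)=y_k(t(s))$ on the passages, and define $\gamma_k$ at the remaining times by forward iteration. Then:

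- the derivatives of $\gamma_k$ at $0$ of orders $1,\dots,r$ are $O(a)$, uniformly in $k$;
- $\gamma_{k+1}=g_j\gamma_k$ except at $l$ times, where the $r$-jets of the two sides differ by $O(a^R)$;
- $|\gamma_k'(0)|\asymp a$ at one of the times $k^i\pm m$.

Shift time so that this last time is $0$. Along a subsequence, $\gamma_0(0)$ converges to a wandering point of $f$.

**Cutting in a long passage.** Let $\tau=\lceil\log(1/a)\rceil$. One of the $l+1$ intervals $[K_h\tau,K_{h+1}\tau)$ contains none of $|k^1|,\dots,|k^l|$. For that $h$, set
$$k_0=2K_h\tau,\qquad k_1=(K_{h+1}-K_h)\tau.$$
For large $j$, each of $[k_0,k_1]$ and $[-k_1,-k_0]$ lies in a passage.

Since $U'$ is small, the segment $(x_{j,k})_{k_0\le k\le k_1}$ extends to a forward infinite $\varepsilon$-pseudo-orbit by continuing with an $f$-orbit in $\Omega$. Let $v^\infty(\xi)$ be the solution of Lemma 1 on this half-line, and let $v(\xi,\eta)$ be the solution on $[k_0,k_1]$.

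By Lemma 1, the difference $D=v_{k_0}(\xi,\eta)-v_{k_0}^\infty(\xi)$ is $O(\lambda^{k_1-k_0})$ in $C^0$ and bounded in $C^{r+1}$. The interpolation inequality
$$\|D\|_{C^r}\le C\|D\|_{C^0}^{1/(r+1)}\|D\|_{C^{r+1}}^{r/(r+1)}$$
shows that $D=O(e^{-\nu(k_1-k_0)})$ in $C^r$. Hence the $r$-jet of $\gamma_{k_0}$ is within this distance of the jet of a curve in a stable disc of $g_j$.

Pull that curve back to time $0$, and add the contributions of the at most $l$ errors. We obtain a stable curve $\gamma^s$ with
$$j^r(\gamma^s-\gamma_0)=O\Big(e^{Lk_0}\big(e^{-\nu(k_1-k_0)}+a^R\big)\Big)=O(a^{r+1}).$$
The interval $[-k_1,-k_0]$ gives an unstable curve with the same estimate. Lemma 5 now contradicts the choice of $r$. ∎

## 5. The examples of Theorem C

We build a diffeomorphism with a single orbit of tangency, joining two saddles. Nearby leaves of the attractor and the repeller will point in strong directions, which differ from the tangency direction. This will confine all close pairs of orbits to the finitely many intersections created by unfolding the tangency.

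Gluing a derived-from-Anosov attractor to a repeller is an idea of Franks and Robinson [FR]. A three-dimensional quasi-Anosov example with an isolated saddle appears in [FRH]. Notation in this section is independent of §§2–4.

### 5.1. The attractor

For $n\ge2$, the polynomial $t\prod_{i=1}^{n-1}(t-4i)+(-1)^n$ has a root in each interval $(4i-1,4i+1)$, and its roots have product $1$. Its companion matrix defines an automorphism of $\mathbb T^n$. In eigencoordinates this is $(s,y)\mapsto(\lambda s,Ay)$, with $0<\lambda<1$ and $A$ diagonal with entries greater than $1$. Write $A=\operatorname{diag}(e^T,e^{TB})$, where $T>0$ and $B$ is a positive diagonal matrix of size $m=n-2$.

In a small ball about $0$, replace this map by
$$f_0(s,y)=\big(a(|(s,y)|)\,s,\ Ay\big).$$
Here $a$ is smooth and nonincreasing, equals $e^T$ near $0$, and equals $\lambda$ near the boundary. We require $t|a'(t)|<a(t)$ for all $t$, and $a(R)=1$, $a'(R)<0$ for some $R$. This can be arranged by letting $a$ vary slowly in $\log t$. The first coordinate of $f_0$ has positive $s$-derivative, so $f_0$ is a diffeomorphism. It preserves the line field $\mathcal X=\mathbb R\partial_s$.

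On the closed ball of radius $R$, the map $f_0$ strictly increases the norm, except at the fixed points $0$ and $(\pm R,0)$. So this ball, without $(\pm R,0)$, lies in the basin $\mathcal B$ of the source $0$. On the compact attracting set $\Lambda=\mathbb T^n\setminus\mathcal B$, the derivative along $\mathcal X$ is therefore less than $1$. The quotient by $\mathcal X$ is expanded by $A$. Hence $\Lambda$ is hyperbolic, with $E^s=\mathcal X$.

Extend the linear coordinates at $0$ by the dynamics. This identifies $\mathcal B$ with $\mathbb C\times\mathbb R^m$ so that
$$f_0(w,z)=(e^Tw,e^{TB}z),\qquad\mathcal X=\mathbb R\,\partial_{\operatorname{Re}w}.$$

### 5.2. Adding a saddle

From now on $n\ge4$, so $m\ge2$. Write $z\ne0$ uniquely as $z=\varrho^B\hat z$ with $\varrho>0$ and $|\hat z|=1$. Put $\varrho(0)=0$.

Let $\mathcal Q=\mathbb C\times\mathbb R^m$, with coordinates $(u,z)$. Form $V=(\mathbb T^n\setminus\{0\})\cup\mathcal Q$ by identifying the sets $\{z\ne0\}$ of $\mathcal B$ and of $\mathcal Q$ through
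$$u=w/\varrho^2.$$
The graph of this identification is closed, so $V$ is Hausdorff. The map $f_0$ extends to a diffeomorphism $F_0$ of $V$ by $F_0(u,z)=(e^{-T}u,e^{TB}z)$. The field $\mathcal X$ extends as $\mathbb R\,\partial_{\operatorname{Re}u}$.

The origin $q\in\mathcal Q$ is a saddle. In $\mathcal Q$ we have $W^s(q)=\{z=0\}$ and $W^u(q)=\{u=0\}$. Put $K=\Lambda\cup W^u(q)$.

The function
$$\ell=\frac{|w|}{|w|^2+\varrho^2}=\frac{|u|}{1+|u|^2\varrho^2},\qquad\ell|_\Lambda=0,$$
is continuous on $V$, vanishes exactly on $K$, and satisfies $\ell\circ F_0=e^{-T}\ell$. It is also proper. Indeed $\ell=|u|$ on $W^s(q)$, and if $(w,z)\to0$ with $\ell\le C$, then eventually $z\neq0$ and $|u|\le2C$.

**Coordinates on $V\setminus K$.** Fix a smooth function $\alpha:\mathbb R\to[0,\pi]$ that equals $\pi$ near $-\infty$ and $0$ near $+\infty$, and satisfies $\alpha(-\sigma)=\pi-\alpha(\sigma)$. We will take $\varepsilon=\sup|\alpha'|$ small. Let $\beta'=\cos\alpha$. Where $w\ne0$ and $z\ne0$, use the coordinates $\hat z$ and
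$$\theta=\arg w,\qquad\sigma=\log(|w|/\varrho),\qquad b=\log\varrho+\beta(\sigma).$$

Compactify the cylinder of pairs $(\sigma,\hat z)$ to a sphere $\Sigma$, using the charts $z_\pm=e^{\mp\sigma B}\hat z$ at the poles $\sigma=\pm\infty$.

- Near $\sigma=+\infty$ we have $z_+=|w|^{-B}z$ and $b=\log|w|+\text{const}$.
- Near $\sigma=-\infty$ we have $z_-=|u|^Bz$ and $b=-\log|u|+\text{const}$.

The coordinates therefore extend to a diffeomorphism $V\setminus K\cong E:=S^1\times\Sigma\times\mathbb R$. It has the following properties.

**(V1)** The dynamics on $E$ is $b\mapsto b+T$. Each set $K\cup\{b\ge c\}$ is a compact neighbourhood of $K$. The set $W^s(q)\setminus\{q\}$ is $\{z_-=0\}$. The line field $\mathcal X$ is spanned by
$$X=-\sin\theta\,\partial_\theta+\cos\theta\,(\partial_\sigma+\cos\alpha\,\partial_b).$$

Compactness holds because $b+\log\ell=\beta(\sigma)-\log(2\cosh\sigma)$ is bounded. The field $X$ is $|w|\partial_{\operatorname{Re}w}$. The field $\partial_\sigma$ extends smoothly by zero to the poles.

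**Making $\mathcal X$ the strong stable direction at $q$.** Let $J$ be a diffeomorphism supported very near $q$ that changes only $\operatorname{Re}u$. We take it to multiply $\operatorname{Re}u$ by a radial nondecreasing factor going from $1/2$ to $1$. Put $F=F_0\circ J$. Since $\ell$ increases with $|u|$ near $q$, we have $\ell\circ F\le e^{-T}\ell$.

On $V\setminus K$ the sequence $F_0^kF^{-k}$ is locally eventually constant as $k\to+\infty$, and so is $F^kF_0^{-k}$. The limit of the first is therefore a diffeomorphism conjugating $F$ to $F_0$. It preserves $\mathcal X$ and $W^s(q)\setminus\{q\}$, and is the identity on $\{\ell\ge1\}$. After composing our coordinates with it, (V1) holds for $F$. We also have:

**(V2)** Every point outside $W^s(q)$ is attracted to $\Lambda$, and its stable manifold is a curve tangent to $\mathcal X$. The field $\mathcal X$ is tangent to $W^s(q)$ and nowhere tangent to $W^u(q)$.

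**(V3)** On $\Lambda\cup\{q\}$, in the flat metrics of the charts,
$$\|DF|_{\mathcal X}\|\cdot\|(DF|_{TV/\mathcal X})^{-1}\|<1.$$

### 5.3. Gluing two copies

Take a second copy $(V',F')$, and write $p=q'$. Identify $E'$ with $E$ by a diffeomorphism that conjugates $F'^{-1}$ to $F$ and for which $b+b'$ is bounded. By (V1), the result is a closed manifold $M$. It carries a diffeomorphism $f$, equal to $F$ on $V$ and to $F'^{-1}$ on $V'$.

A chain recurrent point in the basin of an attracting set lies in that set. Applying this to $K$ and $\Lambda$, and to their copies for $f^{-1}$, shows that the chain recurrent set lies in $\Lambda\cup\Lambda'\cup\{p,q\}$. Hence $f\in\mathcal A^\infty$.

In $E$, let $Y$ be the image of $X'$, and put
$$S=W^s(q)\setminus\{q\},\qquad P=W^u(p)\setminus\{p\}.$$
These are surfaces tangent to $X$ and $Y$, respectively. We choose the identification in three steps.

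**Step 1: $X$ and $Y$ are everywhere independent.** Put $\varphi=\theta-\alpha(\sigma)$, and identify by
$$\theta'=\theta+\tfrac\pi2-2\alpha,\qquad\sigma'=-\sigma,\qquad\hat z'=\hat z,\qquad b'=-b-\tfrac12\sin\alpha\,\sin4\varphi .$$
Near the poles this reads $\theta'=\theta+\pi/2$, $z'_\pm=z_\mp$, $b'=-b$. So it is a diffeomorphism.

Away from the poles, in the frame $(\partial_\theta,\partial_\sigma,\partial_b)$,
$$X=(-\sin\theta,\ \cos\theta,\ \cos\alpha\cos\theta),\qquad Y=Y_0+O(\varepsilon),$$
where
$$Y_0=\big(-\sin\theta',\ -\cos\theta',\ \cos\alpha\cos\theta'+2\sin\alpha\cos4\varphi\,\sin\theta'\big).$$

The determinant of the first two components of $X$ and $Y_0$ is $\sin(\theta+\theta')=\cos2\varphi$. Suppose it vanishes. Then $\cos4\varphi=-1$, and $(\sin\theta',\cos\theta')=c(\sin\theta,-\cos\theta)$ with $c=\pm1$. Consequently
$$X-cY_0=(0,\ 0,\ 2\cos\alpha\cos\theta+2\sin\alpha\sin\theta)=(0,0,2\cos\varphi)=(0,0,\pm\sqrt2).$$
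So $X$ and $Y_0$ are always independent. Their components depend only on $(\theta,\alpha)\in S^1\times[0,\pi]$, a compact set. Hence $X$ and $Y$ are independent away from the poles when $\varepsilon$ is small.

At the poles, in the frame $(\partial_\theta,\partial_b)$, we have $X=(-\sin\theta,\cos\alpha\cos\theta)$ and $Y=(-\cos\theta,-\cos\alpha\sin\theta)$. Their determinant is $\cos\alpha=\pm1$.

**Step 2: $Y$ is nowhere tangent to $S$, and $X$ is nowhere tangent to $P$.** At present $S=\{z_-=0\}$ and $P=\{z_+=0\}$. Let $e(\theta)=(\cos\theta,\sin\theta,0,\dots,0)\in\mathbb R^m$. The vectors $Be$ and $\dot e=de/d\theta$ are independent, since $\langle Be,e\rangle>0=\langle\dot e,e\rangle$.

Compose the identification $E'\to E$ with a small diffeomorphism of $S^1\times\Sigma$ that equals $z_\pm\mapsto z_\pm+\varepsilon_1e(\theta)$ near the poles. For small $\varepsilon_1>0$, the fields $X$ and $Y$ remain independent. On $S$, the normal component of the new $Y$ is
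$$-\varepsilon_1(\sin\theta\,Be+\cos\theta\,\dot e)\ne0.$$
On the new surface $P=\{z_+=\varepsilon_1e\}$ we have
$$X(z_+-\varepsilon_1e)=\varepsilon_1(-\cos\theta\,Be+\sin\theta\,\dot e)\ne0.$$

**Step 3: a finger move creates one tangency.** Work in the orbit space $E/f$, where $P$ and $S$ are disjoint tori. Choose an embedded arc $\gamma:[0,1]\to E/f$ from $P$ to $S$, meeting them only at its ends, such that
$$\dot\gamma\notin\operatorname{span}(X,Y),\qquad\dot\gamma(0)\notin TP+\mathbb RX,\qquad\dot\gamma(1)\notin TS+\mathbb RY.$$
A generic arc has these properties because $n\ge4$. In particular, tangency to a field of $2$-planes has codimension $n-2>1$.

Choose a field $Z$ along $\gamma$, independent of $\dot\gamma,X,Y$, that is tangent to $P$ at $\gamma(0)$ and to $S$ at $\gamma(1)$. When $n=4$ we choose its sign at $\gamma(1)$ to make this possible. Complete these fields to a frame and extend the arc slightly. The exponential map of a metric making $P$ and $S$ totally geodesic then gives coordinates
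$$(t,x,y,\zeta,\nu)\in(-\varepsilon_2,1+\varepsilon_2)\times D,\qquad D\subset\mathbb R^3\times\mathbb R^{n-4}\text{ a small ball},$$
in which
$$P=\{t=0,\ x=0,\ \nu=0\},\qquad S=\{t=1,\ y=0,\ \nu=0\}.$$
Along the arc, $X=\partial_x$ and $Y=\partial_y$. Shrink $D$ so that throughout the chart
$$|dx(X)|>|dy(X)|,\qquad|dy(Y)|>|dx(Y)|.\tag{1}$$

Choose a smooth compactly supported $h:D\to[0,1+\varepsilon_2)$ such that $h(0,0,\zeta,0)-1$ equals $-\zeta^r$ near $0$ and has only simple zeros elsewhere. There is a compactly supported diffeomorphism of the chart that changes only $t$ and sends $\{t=0\}$ to $\{t=h\}$: flow for time $h$ along a cutoff of $\partial_t$. Lift it to $E$ and compose the identification with it.

This diffeomorphism preserves $dx$ and $dy$, so (1) persists. We also still have $TP\subset\ker dx$ and $TS\subset\ker dy$ in the chart. Therefore the conclusions of Steps 1 and 2 persist. Now
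$$P\cap S=\{t=1,\ x=y=0,\ \nu=0,\ h(0,0,\zeta,0)=1\}.$$
The two tangent planes share a nonzero vector only at $\zeta=0$. Let $x_*\in E$ be a lift of that point. Together with (V2) and its counterpart in $V'$, this proves:

**(T)** The tangencies of $f$ occur exactly on the orbit of $x_*$. The common tangent line at $x_*$ is $\mathbb R\partial_\zeta$, which contains neither $X$ nor $Y$. The local intersection algebra is $\mathbb R[\zeta]/(\zeta^r)$, so $\mu_r(x_*)=r$.

There is an $(r-1)$-tangency at $x_*$. Thus $f$ is not quasi-Anosov, and by Lemma 5 it is not $C^{r-1}$-robustly cw-expansive.

### 5.4. Robust expansivity

Choose small concentric closed balls $O\subset\operatorname{int}O_1$ about $q$. For $g$ near $f$, the points whose forward orbits stay in $O_1$ lie in a local stable disc of the continuation of $q$. This disc depends $C^r$-continuously on $g$. Choose $k_0$ with $f^kx_*\in\operatorname{int}O$ for all $k\ge k_0$. Let $D^s(g)$ be the image of the disc under $g^{-k_0}$. Define $D^u(g)$ symmetrically, using $p$.

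By Lemma 3 and (T), there is a neighbourhood $W$ of $x_*$ such that
$$I(g)=D^s(g)\cap D^u(g)\cap W$$
has at most $r$ points for all $g$ sufficiently $C^r$-close to $f$.

Suppose that non-expansive diffeomorphisms $g_j$ converge to $f$ in $C^r$. Choose positive $\delta_j\to0$ smaller than all distances between distinct points of $I(g_j)$. Choose $x_j\ne y_j$ whose $g_j$-orbits stay within $\delta_j$, and set
$$v_j(k)=\exp^{-1}_{g_j^kx_j}(g_j^ky_j).$$
For each fixed $i\in\mathbb Z$, uniformly in $k$,
$$v_j(k+i)=Dg_j^i\,v_j(k)+o(|v_j(k)|)\qquad(j\to\infty).\tag{2}$$

Shift time so that $|v_j(0)|\ge\frac12\sup_k|v_j(k)|$. By (2), any limit of $v_j(0)/|v_j(0)|$ has bounded full orbit under $Df$. By (T), after passing to a subsequence and making a bounded shift,
$$x_j\to x_*,\qquad\mathbb Rv_j(0)\to\mathbb R\partial_\zeta.\tag{3}$$

The points $x_j$ and $y_j$ cannot both lie in $I(g_j)$. The roles of $(f,V,X)$ and $(f^{-1},V',Y)$ are symmetric, so we may assume that they do not both lie in $D^s(g_j)$. Then the orbit of $x_j$ leaves $O$ after time $k_0$.

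The first exit times tend to infinity. Hence the exit points accumulate on $W^u(q)\setminus\{q\}$, which lies in the basin of $\Lambda$. Since $\Lambda$ has arbitrarily small trapping neighbourhoods, there are times $k_j\ge0$ with
$$\sup_{k\ge k_j}d(g_j^kx_j,\Lambda)\to0.\tag{4}$$

Let $V_0=K\cup\{b\ge c\}$ be a compact trapping set with $x_*$ in its interior. It contains the forward orbit of $x_j$ for large $j$. The functions
$$\|Df^k|_{\mathcal X}\|\cdot\|(Df^k|_{TV/\mathcal X})^{-1}\|$$
are continuous and submultiplicative. By (V2) and (V3), they tend to zero pointwise on $V_0$. By compactness, one of them, say for $k=L$, is at most $1/4$ on all of $V_0$.

Let $C_\kappa$ be the cone of vectors of slope at most $\kappa$ about $\mathcal X$. The derivative $Df^L$ is block triangular with respect to $\mathcal X\oplus\mathcal X^\perp$. So for all small $\kappa$,
$$Df^{-L}C_\kappa(f^Lx)\subset C_{\kappa/2}(x)\qquad(x\in V_0).$$
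Fix such a $\kappa$ with $\partial_\zeta\notin C_\kappa(x_*)$, which is possible by (T). By (2), for large $j$ and all $k\ge0$,
$$v_j(k+L)\in C_\kappa\ \Longrightarrow\ v_j(k)\in C_\kappa.\tag{5}$$

Among the multiples of $L$ beyond $k_j$, choose $k_j'$ at which $|v_j|$ is at least half its supremum over those times. By (2) and (4), every limit of $v_j(k'_j)/|v_j(k'_j)|$ is a vector over $\Lambda$ with bounded forward orbit. Such a vector lies in $\mathcal X$. So $v_j(k_j')\in C_\kappa$ for large $j$.

Iterating (5) gives $v_j(0)\in C_\kappa$, which contradicts (3). Hence $f$ is $C^r$-robustly expansive. ∎

## 6. Theorem C in dimensions at most three

The circle has no expansive homeomorphism. Expansive surface homeomorphisms are conjugate to Anosov or pseudo-Anosov maps [H, L]. They therefore have $\Omega=M$, and Axiom A then means Anosov.

Now let $n=3$. Suppose that $f\in\mathcal A^r$ is $C^r$-robustly expansive and has a tangency. Call $(\dim W^u(x),\dim W^s(x))$ the *type* of $x$. There are no sinks or sources. Type $(2,2)$ does not occur, because a small perturbation would make the intersection transverse and produce a common arc. So no orbit goes from a basic set of unstable dimension two to one of unstable dimension one.

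We use the following criterion of Sacker and Sell [SS]. A compact invariant set is hyperbolic if it carries no nonzero vector with bounded full orbit and its minimal sets all have the same stable dimension.

**Choosing a tangency.** Suppose there is a tangency of type $(1,2)$. Choose one, $x$, whose initial basic set is earliest in the order given by connecting orbits. The stable sets of this basic set and of all its predecessors form a compact repeller without tangencies. By the criterion this repeller is hyperbolic, so $TW^u$ is a continuous line field near $x$. Type $(2,1)$ is symmetric.

Otherwise all tangencies have type $(1,1)$. Apply the same argument to all basic sets of unstable dimension one together, and symmetrically to those of stable dimension one. Both $TW^u$ and $TW^s$ are then continuous line fields near any tangency $x$.

In either case, fix a small ball $B$ about $x$ as in (W). We use only perturbations $H\circ f$ with $H$ supported in $B$. These preserve the continuity just obtained.

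**One tangency can be made into two.** Take coordinates $(t,z)\in\mathbb R\times\mathbb R^2$ centred at the tangency, with tangent direction $\partial_t$.

- In type $(1,2)$, arrange that the stable disc is $\{z_2=0\}$. On this disc, let $\psi$ be the $z_2$-slope of $TW^u$.
- In type $(1,1)$, let $\psi$ be the difference of the slopes of the two line fields.

In both cases $\psi$ is a continuous germ $(\mathbb R\times\mathbb R^c,0)\to(\mathbb R^c,0)$, with $c=1$ or $2$, whose zeros are tangencies.

If $\psi(0,\cdot)$ is injective near $0$, it has local degree $\pm1$. Then $\psi(t,\cdot)$ has a zero near $0$ for every small $t$. If it is not injective near $0$, there are pairs of distinct points arbitrarily near $0$ at which it takes the same small value. A small shear $(t,z)\mapsto(t,z-tv)$, suitably cut off, fixes both points and makes both tangencies.

So we obtain two tangencies in any prescribed neighbourhood of the original one, by an arbitrarily small perturbation supported in that neighbourhood.

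**A tangency can be made into a close pair.** Let $\gamma^u,\gamma^s$ be curves with the same $1$-jet at a tangency $y$. As $s\to0$, there are affine maps tending to the identity that fix $y$ and send $\gamma^u(s)$ to $\gamma^s(s)$. Cut them off in a fixed small ball about $y$. For the perturbed map, the distinct points $y$ and $\gamma^s(s)$ have orbits that stay arbitrarily close.

**Iteration.** At step $i$, make the current tangency into two. Keep one. Turn the other into a pair of distinct points whose orbits stay within $1/i$. Choose the supports to avoid all earlier pairs, and choose the perturbations so small that they converge in $C^r$ to a diffeomorphism as close to $f$ as we wish. No orbit visits $B$ twice, so every pair survives in the limit. The limit is not expansive, which is a contradiction. ∎
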